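\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Inverse backscattering for semilinear wave equations]{Global uniqueness in the inverse backscattering problem for semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $(\Box+q)u+au^m=0$ in three space dimensions, where $m\ge3$ and $q$, $a$ are smooth and compactly supported. We prove that if $a\not\equiv0$, then the echoes of small plane waves, each recorded only in the direction opposite to that of incidence, determine both $q$ and $a$. Any set of incident directions of positive measure suffices. The coefficients need not be small or generic, and their supports may be unrelated. For the linear equation the problem is open.
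\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $q,a\in C_0^\infty(\R^3;\R)$, let $m\ge3$ be an integer, and write $\Box=\p_t^2-\Delta$. Given $\omega\in S^2$ and $h\in C_0^\infty(\R;\R)$, consider the problem
\begin{equation}\label{eq_main}
(\Box+q)u+au^m=0,\qquad u=\varepsilon h(t-x\cdot\omega)\quad\text{for }t\ll0 .
\end{equation}
For every $t_1$ and all small $\varepsilon$, it has a unique smooth solution in $\{t<t_1\}$, which depends smoothly on $\varepsilon$. By Kirchhoff's formula, the far field of the scattered wave in the direction $-\omega$ is
\begin{equation}\label{eq_echo}
\beta(\sigma;\omega,\varepsilon h)=-\frac1{4\pi}\int_{\R^3}(qu+au^m)(\sigma-x\cdot\omega,x)\,dx,\qquad\sigma\in\R.
\end{equation}
Two pairs $(q^{(j)},a^{(j)})$, $j=1,2$, are said to have the \emph{same backscattering data in the direction $\omega$} if, for every $h$ and $\sigma$, the quantities \eqref{eq_echo} agree for all sufficiently small $\varepsilon$. The inverse backscattering problem asks whether these data determine the coefficients.

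When $a=0$, this is a long-standing open problem of scattering theory; see \cite{RS} for a discussion. Generic uniqueness results were obtained in \cite{ER} and \cite{St}, singularities of the potential were recovered in \cite{GU}, and uniqueness for potentials whose difference is angularly controlled was proved in \cite{RU}. One difficulty is that each incident wave yields only a scalar function of time, and waves from different directions are hard to combine.

Since the work \cite{KLU}, higher order linearization has solved many nonlinear inverse problems whose linear versions were out of reach. In \cite{FO}, for instance, a potential is recovered from the interaction of waves arriving from several directions. A cubic nonlinearity is recovered in \cite{SaS} from the self-interaction of transmitted waves. Neither kind of measurement is contained in \eqref{eq_echo}. Backscattering for nonlinear Schr\"odinger operators was studied by means of the Born approximation in \cite{SeS}; see also \cite{ELLPT} for the reconstruction of a Kerr type nonlinearity from scattering data. If $q=0$, the $m$th linearization of \eqref{eq_echo} gives the Radon transform of $a$ at once. Our concern is the case of an arbitrary unknown $q$.

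\begin{thm}\label{thm_main}
Let $m\ge3$ and $q^{(j)},a^{(j)}\in C_0^\infty(\R^3;\R)$, $j=1,2$, with $a^{(1)}\not\equiv0$. Suppose that the two pairs have the same backscattering data in all directions from a set $E\subset S^2$ of positive measure. Then $q^{(1)}=q^{(2)}$ and $a^{(1)}=a^{(2)}$.
\end{thm}

\begin{rem}
The potential is determined everywhere, even if the nonlinearity is confined to a small ball far from $\supp q$.
\end{rem}

\begin{rem}
The proof uses linearizations of arbitrarily high order. It does not apply to the linear problem, nor to $m=2$.
\end{rem}

Theorem \ref{thm_main} follows from two statements about a single direction.

\begin{prop}\label{prop_a}
If the backscattering data agree in the direction $\omega$, then the Fourier transform of $a^{(1)}-a^{(2)}$ vanishes on $\R\omega$.
\end{prop}

Let $v_h^{(j)}$ solve $(\Box+q^{(j)})v=0$ with $v=h(t-x\cdot\omega)$ for $t\ll0$.

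\begin{prop}\label{prop_q}
If the backscattering data agree in the direction $\omega$, and $a^{(1)}=a^{(2)}\not\equiv0$, then at least one of the following holds.
\begin{itemize}
\item[(i)] $q^{(1)}=q^{(2)}\circ T$ for a Euclidean isometry $T$ with $(Tx)\cdot\omega=x\cdot\omega$.
\item[(ii)] There is a ball $V$ such that $v_h^{(1)}=v_h^{(2)}$ on $\R\times V$ for all $h$.
\end{itemize}
\end{prop}

Let us describe the proof. A product of high frequency waves whose phases cancel acts as a source inside the medium. Repeating this construction, we obtain an algebra of sources and time dependent potentials that can be inserted into both media without destroying the equality of the echoes. This step is modelled on the saturation method of control theory \cite{AS}. Polynomial approximation plays a similar role to that in \cite{LS}, and the geometry of the algebra is related to that studied in \cite{MR}. With the inserted potentials we read a wave at one place and emit it again, at another place or with a delay. Reading gives Proposition \ref{prop_a}. Delays allow us to separate frequencies, and show that waves are constant on the level sets of the algebra. If these sets are finite, the Boundary Control method \cite{Be} gives (i). If they are curves, we obtain (ii).

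Section \ref{sec_lin} treats the linearizations and their high frequency limits, and Section \ref{sec_alg} constructs the algebra. Propositions \ref{prop_a} and \ref{prop_q} are proved in Sections \ref{sec_a} and \ref{sec_q}, and Theorem \ref{thm_main} in Section \ref{sec_thm}. Appendix \ref{app} collects two facts on the linear equation.

\section{Higher order linearizations and geometric optics}\label{sec_lin}

Until Section \ref{sec_thm} we assume that the data agree in the direction $\omega=e_3$. We write $x=(x',z)$, $s=t-z$, and $u^\flat(s,x)=u(s+z,x)$.

Let $M$ be the disjoint union of two copies of $\R^3$, one for each medium. Thus $q=(q^{(1)},q^{(2)})$ and $a=(a^{(1)},a^{(2)})$ are functions on $M$, and all operators act on each copy separately. We put
\[
\int^\pm f\,dx=\int f^{(1)}dx-\int f^{(2)}dx .
\]
Let $B\subset M$ consist of two copies of an open ball containing the supports of all the coefficients. A \emph{source} is a smooth function on $\R\times M$ supported in $[t_0,\infty)\times\overline B$ for some $t_0$. Let $G$ be the retarded solution operator of $\Box+q$, so that $v_h=h(s)-G(qh(s))$. We call a source $\Phi$ \emph{silent} if
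\begin{equation}\label{eq_silent}
\int_\R\int^\pm\Phi(t,x)\,v_h(-t,x)\,dx\,dt=0\quad\text{for all }h\in C_0^\infty(\R).
\end{equation}

\subsection{Lists and trees}
A \emph{leg} is a function of the form $v_g$ or $G\Phi$, with $\Phi$ a source. An \emph{insertion} is a linear map from $C^\infty(\R\times M)$ to sources. A \emph{list} is a finite labelled collection of legs and insertions.

Consider the rooted trees that use every member of a list exactly once, as follows. The leaves are the legs. Every other vertex either is an insertion and has one child, or is unlabelled and has $m$ unordered children. Each vertex sends a wave to its parent, and a leaf sends the leg itself. An insertion $L$ receiving $w$ forms the source $Lw$, while a vertex receiving $w_1,\dots,w_m$ forms the source $-m!\,aw_1\cdots w_m$. In both cases the wave sent on is $G$ applied to that source. The \emph{source of the list} is the sum, over all trees, of the sources formed at the root. For a list consisting of one leg $v$, it is $(\Box+q)v$.

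Take the incident profile $\sum_{i=1}^N\varepsilon_ig_i$ in \eqref{eq_main}, with $N\ge2$. Differentiating the equation gives $\p_{\varepsilon_1}\cdots\p_{\varepsilon_N}u|_{\varepsilon=0}=G\Phi$, where $\Phi$ is the source of the list $v_{g_1},\dots,v_{g_N}$. The corresponding derivative of \eqref{eq_echo}, integrated against $4\pi h(-\sigma)$, equals
\[
\iint(\Phi-qG\Phi)\,h(-t-z)\,dx\,dt=\iint\Phi(t,x)\,v_h(-t,x)\,dx\,dt .
\]
By polarization, the equality of the data shows that $\Phi$ is silent. This extends to complex $g_i$ by multilinearity.

Most of our legs and insertions come in families that depend linearly on a \emph{gate} $g\in C_0^\infty(\R;\mathbb C)$. The \emph{plane leg} is $v_g$. For $X\in C^\infty(M;\R)$, the \emph{leg with profile $X$} is $G(g(s)aX)$, and the \emph{potential with profile $X$} is multiplication by $g(s)aX$. A list of such families is \emph{silent} if its source is silent for all choices of gates.

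By Zorn's lemma, there is a maximal set $\cF\subset C^\infty(M;\R)$ such that all lists of plane legs and legs with profiles in $\cF$ are silent. We fix $\cF$ and call these legs \emph{admissible}. Complex linear combinations of them may be used as well. A list is \emph{stable} if it is silent and remains so when any admissible legs are appended. Maximality and induction on the number of legs with profile $X$ give the following criterion:
\begin{equation}\label{eq_crit}
\parbox{0.82\textwidth}{$X\in\cF$, provided that every stable list of legs remains silent when one leg with profile $X$ is appended.}
\end{equation}
In particular, $\cF$ is a vector space, closed under convergence in $C^\infty(\overline B)$.

\subsection{Exponential gates}\label{sec_exp}
Fix $\kappa_0>\|q\|_{L^\infty}^{1/2}$. For $\operatorname{Re}\kappa>\kappa_0$, the resolvent $R(\kappa)=(-\Delta+q+\kappa^2)^{-1}$ is holomorphic, with polynomial bounds on Sobolev spaces along vertical lines. Setting $G(e^{\kappa t}f)=e^{\kappa t}R(\kappa)f$, we can evaluate a list on the gates $e^{\kappa_is}$, provided that each insertion is its gate times an operator commuting with time translations. The plane leg becomes $e^{\kappa s}U(\kappa,x)$, where
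\[
U(\kappa,\cdot)=1-e^{\kappa z}R(\kappa)(qe^{-\kappa z}).
\]
As $\kappa\to+\infty$, the operator on $L^\infty(B)$ with kernel $e^{-\kappa(|x-y|-(x-y)\cdot e_3)}/|x-y|$ tends to zero in norm. Hence $U(\kappa,\cdot)\to1$ uniformly on $\overline B$.

With these gates the source of the list has the form $e^{\kappa s}f(x)$, where $\kappa=\sum\kappa_i$. We call
\begin{equation}\label{eq_stat}
\int^\pm f(x)\,e^{-2\kappa z}\,U(\kappa,x)\,dx
\end{equation}
its \emph{stationary echo}. By Laplace inversion, the left side of \eqref{eq_silent} is a constant times the integral of \eqref{eq_stat} over vertical lines against $\hat h(\kappa)\prod\hat g_i(\kappa_i)$, where $\hat g(\kappa)=\int e^{-\kappa s}g(s)\,ds$. Thus a list is silent if and only if its stationary echo, which is holomorphic in the $\kappa_i$, vanishes identically.

\subsection{High frequency limits}
Below, $\cO(\lambda^{-k})$ refers to $\lambda\to\infty$ and to locally uniform bounds on all derivatives. Families of sources have a common $t_0$.

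\begin{lem}\label{lem_go}
Let $\Phi=\Phi_\lambda=\cO(1)$ be sources, and let $\theta\in\R\setminus\{0\}$.

\emph{(a)} If $\psi=t\mp z$, then
\[
e^{-i\theta\lambda\psi}G(e^{i\theta\lambda\psi}\Phi)=\frac1{2i\theta\lambda}\int_0^\infty\Phi(t-r,x\mp re_3)\,dr+\cO(\lambda^{-2}).
\]
If $\Phi$ is supported over a fixed compact set of $x'$, so is the left side, modulo $\cO(\lambda^{-\infty})$.

\emph{(b)} Let $\psi=\mu s+\varphi(x)$ be real, and put $p=|\nabla\varphi|^2-2\mu\p_z\varphi$. If $\Phi$ is supported in $\R\times K$, where $K$ is compact and $p\ne0$ on $K$, then
\[
e^{-i\theta\lambda\psi}G(e^{i\theta\lambda\psi}\Phi)=\frac{\Phi}{\theta^2\lambda^2p}+\cO(\lambda^{-3}),
\]
and the left side is supported in $\R\times K$, modulo $\cO(\lambda^{-\infty})$.
\end{lem}

\begin{proof}
Conjugating $\Box+q$ by $e^{i\theta\lambda\psi}$ gives
\[
\theta^2\lambda^2(|\nabla\psi|^2-\psi_t^2)+i\theta\lambda(2\psi_t\p_t-2\nabla\psi\cdot\nabla+\Box\psi)+\Box+q .
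\]
The leading term is $2i\theta\lambda(\p_t\pm\p_z)$ in (a) and $\theta^2\lambda^2p$ in (b). Inverting it repeatedly produces an approximate solution supported in $t\ge t_0$, with the stated leading term and support, and with an error of any prescribed order. Energy estimates bound its difference from the exact solution.
\end{proof}

Suppose now that $r$ members of a list depend on $\lambda$. The $i$th is either a leg $e^{i\lambda\psi_i}(b_i+\cO(\lambda^{-1}))$ or multiplication by a source $e^{i\lambda\psi_i}b_i$. Assume that $\sum\psi_i=0$, that Lemma \ref{lem_go} applies to every nonempty proper subsum, and that the other insertions commute with the factors $e^{i\lambda\psi_i}$. Call a vertex other than a leaf \emph{fast} if its subtree contains some, but not all, of these $r$ members.

By induction from the leaves, the wave sent by a vertex is $e^{i\lambda\psi}\cO(\lambda^{-d})$. Here $\psi$ is the sum of the phases in its subtree, and $d$ is the number of fast vertices there. Therefore
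\begin{equation}\label{eq_count}
\text{a tree with $d$ fast vertices contributes }\cO(\lambda^{-d}).
\end{equation}
If all $r$ members are legs, then $d=0$ exactly when they are children of one vertex. We use the phases $\psi_i=\theta_i\psi$ with $(\theta_i)=(1,\dots,1,1-r)$. In the limit $\lambda\to\infty$,
\begin{align}
&r=m\text{ legs are replaced by the leg }-m!\,G(ab_1\cdots b_m),\label{eq_cl1}\\
&r=m-1\text{ legs are replaced by multiplication by }-m!\,ab_1\cdots b_{m-1}.\label{eq_cl2}
\end{align}
The rule \eqref{eq_cl2} requires $m\ge3$. Define
\[
JX(x)=\int_{-\infty}^z(aX)(x',\tau)\,d\tau,\qquad A=J1 .
\]

\begin{lem}\label{lem_prod}
If $W_1,\dots,W_m\in\{1\}\cup J\cF$, then $W_1\cdots W_m\in\cF$. A stable list of legs remains stable when potentials with profiles in $J\cF$ are appended.
\end{lem}

\begin{proof}
By Lemma \ref{lem_go}(a), the plane leg with gate $e^{i\theta\lambda s}g$ is $e^{i\theta\lambda s}(g+\cO(\lambda^{-1}))$. The leg with profile $X\in\cF$ and gate $2i\theta\lambda e^{i\theta\lambda s}g$ is $e^{i\theta\lambda s}(gJX+\cO(\lambda^{-1}))$. The first claim follows from \eqref{eq_cl1} and \eqref{eq_crit}. The second follows from \eqref{eq_cl2}, applied to one potential at a time.
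\end{proof}

\section{Construction of an algebra of sources}\label{sec_alg}

The critical values of $A$ on $\overline B$ form a compact null set $Z\subset\R$. Let
\[
\Omega=\{x\in M:a(x)\ne0,\ A(x)\notin Z\}.
\]
Since $\p_zA=a$, this open set has full measure in $\{a\neq0\}$. On $\Omega$ put
\[
D\psi=a^{-1}\p_z\psi,\qquad\Gamma(\psi,\psi')=a^{-1}\nabla\psi\cdot\nabla\psi'.
\]
By \emph{composition} we mean forming $\Psi(\psi_1,\dots,\psi_k)$ with $\Psi\in C^\infty(\R^k;\R)$. For a set $\cB$ of real smooth functions, let $\langle\cB\rangle$ be the smallest set of functions on $\Omega$ that contains their restrictions and is closed under composition, $D$ and $\Gamma$. Set
\[
\cA_0=\langle\{A\}\rangle,\qquad\cY=\cA_0\cap C_0^\infty(\Omega).
\]
Functions in $C_0^\infty(\Omega)$ are extended by zero. If $\chi\in C_0^\infty(\R\setminus Z)$ and $\rho\in C_0^\infty(\R)$, then $\chi(A)\rho(|\nabla A|^2/a)\in\cY$. So $\cY$ contains cutoffs equal to $1$ near any compact subset of $\Omega$. It also contains $Y1_{\{\pm a>0\}}$ for every $Y\in\cY$, since $\Gamma(A,A)$ has the sign of $a$.

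We call a set $\cB\subset C^\infty(M;\R)$ \emph{generating} if $A\in\cB$ and all compositions of its elements lie in $\cF$. By Lemma \ref{lem_prod}, $A^k/k!=J^k1\in\cF$ for all $k$. Polynomial approximation then shows that $\{A\}$ is generating.

\begin{lem}\label{lem_gen}
If $\cB$ is generating, then $\langle\cB\rangle\cap C_0^\infty(\Omega)\subset\cF$.
\end{lem}

\begin{proof}
We may assume that $\cB$ is a maximal generating set, and hence closed under composition. Let $\varphi,Y\in\cB$ and $\mu\in\R$, and suppose that $p=|\nabla\varphi|^2-2\mu\p_z\varphi$ does not vanish on $\supp(aY)$. We claim that
\begin{equation}\label{eq_ell}
y^m\in\cB,\qquad\text{where }y=aY/p .
\end{equation}
By maximality and polynomial approximation, it suffices to show that $Xy^{ml}\in\cF$ for all $X\in\cB$ and $l\ge0$. This is true for $l=0$. If it is true for $l$, then the real and imaginary parts of $e^{i\theta\lambda\varphi}XYy^{ml}$ lie in $\cF$. With this profile and the gate $\theta^2\lambda^2e^{i\theta\lambda\mu s}g$, Lemma \ref{lem_go}(b) gives a leg with phase $\theta(\mu s+\varphi)$ and leading amplitude $gXy^{ml+1}$. In the same way we obtain $m-1$ legs with leading amplitudes $g_iy$. Now \eqref{eq_cl1} and \eqref{eq_crit} give $Xy^{m(l+1)}\in\cF$, which proves \eqref{eq_ell}.

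Take $\varphi=A$, $\mu=0$ and $Y=\chi(A)$ with $\chi\in C_0^\infty(\R\setminus Z)$. Composing $y^m$ with functions vanishing near $0$, we see that $\cB_c=\cB\cap C_0^\infty(\Omega)$ contains cutoffs equal to $1$ near any compact subset of $\Omega$. Consequently the set
\[
\mathcal L=\{\psi\in C^\infty(\Omega;\R):Y\psi\in\cB\text{ for all }Y\in\cB_c\}
\]
contains $\cB|_\Omega$ and is closed under composition, and its compactly supported elements lie in $\cB$.

Let $\psi\in\mathcal L$ and $Y\in\cB_c$, and choose $Y'\in\cB_c$ equal to $1$ near $\supp Y$. For small $\varepsilon$ and $\mu$, we can apply \eqref{eq_ell} to $\varphi=A+\varepsilon Y'\psi$ and $Y'$. By composition, $Yp/|a|\in\cB$. This is a polynomial in $(\varepsilon,\mu)$, so its coefficients lie in $\cB$. The coefficients of $\mu$, $\varepsilon\mu$ and $\varepsilon^2$ show that $\operatorname{sign}a$, $\p_z\psi/|a|$ and $|\nabla\psi|^2/|a|$ belong to $\mathcal L$. Thus $\mathcal L$ is closed under $D$ and $\Gamma$, and $\langle\cB\rangle\subset\mathcal L$.
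\end{proof}

Define
\[
\cA=\{\psi\in C^\infty(\Omega;\R):YD^k\psi\in\cF\text{ for all }Y\in\cY,\ k\ge0\},
\]
and let $\cA_c=\cA\cap C_0^\infty(\Omega)$.

\begin{prop}\label{prop_alg}
The set $\cA$ contains $\cA_0$ and is closed under composition, $D$ and $\Gamma$. Moreover, $\cA_c\subset\cF\cap J\cF$, and $(JX)|_\Omega\in\cA$ for $X\in\cA_c$.
\end{prop}

\begin{proof}
Lemma \ref{lem_gen} gives $\cA_0\subset\cA$. Clearly $D\cA\subset\cA$ and $\cA_c\subset\cF$, and the Leibniz rule gives $\cY\cA\subset\cA_c$. Since $X=JDX$ for $X\in\cA_c$, we have $\cA_c\subset J\cF$. By Lemma \ref{lem_prod}, a product of two elements of $\cA_c$ lies in $\cF$. Using cutoffs and the Leibniz rule, we conclude that $\cA$ is an algebra. By polynomial approximation it is closed under composition.

For $X_i\in\cA_c$ we have $\Psi(A,X_1,\dots,X_k)-\Psi(A,0,\dots,0)\in\cA_c$. Hence $\{A\}\cup\cA_c$ is generating, and Lemma \ref{lem_gen} shows that $\cA$ is closed under $\Gamma$. Finally, for $X\in\cA_c$ and $Y\in\cY$ we have $YJX\in\cF$ by Lemma \ref{lem_prod}, and $DJX=X$.
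\end{proof}

Thus every element of $\cA_c$ can serve as the profile of a leg or of a potential.

\section{Proof of Proposition \ref{prop_a}}\label{sec_a}

The identity $\int^\pm ae^{-2\kappa z}U(\kappa,x)\,dx=0$ holds because $1\in\cF$. Our task is to remove the factor $U$, which depends on the unknown potentials.

Let $Y\in\cY$ with $0\le Y\le1$, and let $X_0$ be $Y1_{\{a>0\}}$ or $-Y1_{\{a<0\}}$. Put $\tilde a=aX_0\ge0$ and $\tilde A=JX_0$. The function $\tilde A$ is nondecreasing in $z$, and $X_0\varphi(\tilde A)\in\cA_c$ for every $\varphi\in C^\infty(\R;\R)$. Fix $c>0$ and $0\le\varphi_0\in C_0^\infty((0,c))$ with $\int\varphi_0=1$, and define
\[
\ell(u)(s,x')=\int_\R\tilde a\,\varphi_0(\tilde A)\,u^\flat(s,x',z)\,dz .
\]
Throughout this section, $\supp\varphi\subset(c,\infty)$. A \emph{reader} is an insertion
\[
u\mapsto g(s)\,\tilde a\,\varphi(\tilde A)\,\ell(u).
\]

\emph{Step 1: every list of admissible legs and readers is silent.} Replace one reader by the two potentials $g e^{i\lambda s}\tilde a\varphi_0(\tilde A)$ and $g_1e^{-i\lambda s}\tilde a\varphi(\tilde A)$, where $g_1=1$ on $\supp g$. Multiply the source of the list by $2i\lambda$. By \eqref{eq_count}, only the trees in which one of these potentials is the child of the other survive in the limit. By Lemma \ref{lem_go}(a) and the monotonicity of $\tilde A$, one order gives the reader and the other gives zero. Readers commute with $e^{i\lambda s}$, so this can be done for each reader in turn. The claim follows from Lemma \ref{lem_prod}.

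\emph{Step 2: causality.} Let
\[
K_1=\supp(\tilde a\varphi_0(\tilde A)),\qquad K_2=\supp\tilde a\cap\{\tilde A\ge c\}.
\]
For $x\in K_1$ and $y\in K_2$ in the same copy, we have $|x-y|>(x-y)\cdot e_3$, since equality would imply $\tilde A(x)\ge\tilde A(y)$. By compactness, the difference is at least $2\delta$ for some $\delta>0$. Hence the causal future of $\{|s|<\delta,\ x\in K_2\}$ does not meet $\{|s|<\delta,\ x\in K_1\}$.

Fix $h$. Take a list consisting of $N$ copies of $v_h$, of $N$ readers, and of some legs with profiles in $\cA_c$ supported in $K_2$. Let all gates other than $h$ be supported in $(-\delta,\delta)$. In a tree with nonzero contribution, the subtree below a reader contains only copies of $v_h$. These $N$ subtrees are disjoint and nonempty, so each reader receives exactly one copy.

Put $\ell=\ell(v_h)$. We have proved the case $k=1$ of the following statement: every list formed from the legs
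\begin{equation}\label{eq_legs}
G(gaX),\qquad G\big(g\tilde a\varphi(\tilde A)\ell^j\big),\quad0\le j\le k,
\end{equation}
has a silent source. Here $g\in C_0^\infty((-\delta,\delta))$, and $X\in\cA_c$ is supported in $K_2$.

\emph{Step 3: powers of $\ell$.} Assume this statement for some $k\ge1$. Given $\varphi$, choose $\Psi$ supported in $(c,\infty)$ and equal to $1$ on $\supp\varphi$. With oscillating gates, as in Lemma \ref{lem_prod}, the legs \eqref{eq_legs} provide the leading amplitudes
\[
gX_0\varphi(\tilde A),\qquad g\Psi(\tilde A)\ell^j,\quad0\le j\le k .
\]
For the first we take $X=D(X_0\varphi(\tilde A))$, and for the others we use $\Psi'$ in place of $\varphi$. Apply \eqref{eq_cl1} to the first amplitude, to those with $j=k$ and $j=1$, and to $m-3$ amplitudes with $j=0$. This produces the leg \eqref{eq_legs} with $j=k+1$. Induction on the number of such legs in a list proves the statement for $k+1$.

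\emph{Step 4: conclusion.} In particular, the source $g\tilde a\varphi(\tilde A)\ell(v_h)^k$ is silent for all $k$ and $h$. In \eqref{eq_silent}, let $g$ tend to the Dirac mass at $0$. Then let both $h$ and the test profile tend to $e^{\kappa s}$ through cutoffs, where $\kappa>\kappa_0$; causality and energy estimates justify this limit. We obtain
\[
\int^\pm\tilde a\,\varphi(\tilde A)\,\ell_\kappa^k\,e^{-2\kappa z}U(\kappa,x)\,dx=0,\qquad
\ell_\kappa(x')=\int\tilde a\varphi_0(\tilde A)U(\kappa,x)\,dz .
\]
Take $\kappa$ so large that $1/2\le U\le2$ on $\overline B$. Where $\tilde A>c$, the number $\ell_\kappa$ is an average of values of $U$, so it lies in $[1/2,2]$. By polynomial approximation, $\ell_\kappa^k$ can be replaced by $1/\ell_\kappa$.

For $\eta>0$ and $l\ge1$, take $c=l\eta$ and $\supp\varphi_0\subset(c-\eta,c)$, and let $\varphi$ tend to the indicator function of $(c,c+\eta]$. Sum over $l$ and let $\eta\to0$. At every point with $\tilde a(x)>0$, the relevant average $\ell_\kappa$ tends to $U(\kappa,x)$. Dominated convergence gives $\int^\pm\tilde ae^{-2\kappa z}dx=0$.

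Let $Y\to1$ on $\Omega$, and subtract the identities for the two choices of $X_0$. Then $\int^\pm ae^{-2\kappa z}dx=0$ for all large $\kappa$, and hence for all $\kappa\in\mathbb C$. \qed

\section{Proof of Proposition \ref{prop_q}}\label{sec_q}

Now $a^{(1)}=a^{(2)}\not\equiv0$. So $\Omega\neq\emptyset$, and each function in $\cA_0$ is the same on the two copies.

\subsection{Level sets of the algebra}
Let $k$ be the maximum over $x\in\Omega$ of $\dim\{d\psi(x):\psi\in\cA\}$. Take $Y\in\cY$ with $Y(x)=1$ at some point $x$. If $dY\wedge dA\equiv0$, then the component through $x$ of the level surface of $A$ in $\Omega$ is compact. This is impossible, because its normal is nowhere horizontal. Hence $k\in\{2,3\}$.

Choose $\varphi=(\varphi_1,\dots,\varphi_k)\in\cA^k$ such that
\[
\Omega_\varphi=\{\det\Gamma(\varphi_i,\varphi_j)\neq0\}
\]
is nonempty. When $k=2$, we choose $\varphi\in\cA_0^2$. A \emph{level component} is a connected component of a level set of the submersion $\varphi|_{\Omega_\varphi}$. By the choice of $k$, every $\psi\in\cA$ is constant on level components. Applying this to a cutoff and to the determinant above, we see that level components are compact. Each one therefore has a tubular neighborhood fibred by $\varphi$ into level components, on which all $\psi\in\cA$ are smooth functions of $\varphi$.

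\begin{lem}\label{lem_hor}
The coordinate $z$ is constant on level components.
\end{lem}

\begin{proof}
We may assume that $k=2$. Let $L$ be a level component, which is a closed curve. Since $\p_zA\ne0$, it is nowhere vertical, and we parametrize it by the arclength $\vartheta$ of its horizontal projection.

Near $L$, the vector field $D$ projects under $\varphi$ to a vector field, which has no zeros because $DA=1$. So the flow $F_r$ of $D$ maps $L$ to level components for small $r$. There is also a function $b$ of $\varphi$ with $db\ne0$ and $\p_zb=0$. Then $|\nabla b|^2$ is invariant under $F_r$, while $|\nabla b|^2/a$ is a function of $\varphi$. Thus $a\circ F_r/a$ is constant on $L$. Since $Dz=1/a$, it follows that
\[
z\circ F_r=z+c(r)f\quad\text{on }L,\qquad f=1/a|_L,
\]
for a function $c$ with $c(0)=0$ and $c'(0)=1$.

Let $e_3^\perp$ be the projection of $e_3$ onto the normal plane of a level component. If $(\Gamma^{ij})$ is the inverse of the matrix $(\Gamma(\varphi_i,\varphi_j))$, then
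\[
|e_3^\perp|^2/a=\sum\Gamma^{ij}D\varphi_iD\varphi_j
\]
is a function of $\varphi$. On $F_r(L)$ we have $|e_3^\perp|^{-2}=1+(z_\vartheta+c(r)f_\vartheta)^2$. Hence
\[
\big(1+(z_\vartheta+cf_\vartheta)^2\big)/f
\]
is independent of $\vartheta$ for all small $c$. The coefficient $f_\vartheta^2/f$ of $c^2$ is therefore constant. It vanishes at a maximum of $f$, so $f$ is constant. Then $z_\vartheta^2$ is constant, and it vanishes at a maximum of $z$.
\end{proof}

A \emph{fibre} is a maximal subset of $\Omega$ on which all $\psi\in\cA$ are constant. A fibre that meets $\Omega_\varphi$ is a compact subset of it, and so consists of finitely many level components. These may lie in either copy of $\R^3$. Choose $x_0\in\Omega_\varphi$ whose fibre has the least number of them. Denote them by $L_\alpha$ and their heights by $\tau_\alpha$, and take disjoint tubular neighborhoods $N_\alpha$ fibred over a common base. Let $N=\bigcup N_\alpha$.

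By compactness, some function in $\cA_c$ is supported in $N$ and equals $1$ near the fibre of $x_0$. So the fibres of points near $x_0$ lie in $N$, and have at most one level component in each $N_\alpha$. By minimality they have exactly one in each.

Call a function on $N$ \emph{basic} if it is a smooth function of $\varphi$, the same for all $\alpha$. After shrinking the base, we conclude that every $\psi\in\cA$ is basic on $N$. Conversely, every real basic function with compact support in $N$ belongs to $\cA_c$.

By Lemma \ref{lem_hor}, $z=z_\alpha(\varphi)$ on $N_\alpha$. The equations $D\varphi_j=\sum_i\p_iz_\alpha\,\Gamma(\varphi_i,\varphi_j)$ show that $dz_\alpha$ is independent of $\alpha$. Hence $\zeta=z-\tau_\alpha$ is basic, and so are $1/a=D\zeta$ and $\p_z\varphi_j$. We can therefore choose coordinates $(\eta,\zeta)$ on the base with $\p_z\eta=0$, and shrink the base so that
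\[
N_\alpha=P_\alpha\times(\tau_\alpha-2\delta,\tau_\alpha+2\delta),\qquad P_\alpha\subset\R^2\text{ open}.
\]
Let $0\le Y\in\cY$ equal $1$ on the fibre of $x_0$. The function $J(Y\operatorname{sign}a)\in\cA$ would take different values at two points of this fibre on the same vertical line. So we may also assume that the sets $P_\alpha$ belonging to the same copy are disjoint. Put $N'=N\cap\{|\zeta|<\delta\}$.

\subsection{Separation of frequencies}

\begin{lem}\label{lem_basic}
For every admissible leg $v$ and every $s$, the function $v^\flat(s,\cdot)$ is basic on $N'$.
\end{lem}

\begin{proof}
Let $\chi\in C_0^\infty(N';\R)$ be basic, and let $\chi_0(\eta)$ be a cutoff equal to $1$ on $\supp\chi$. Take $\rho_1\in C_0^\infty((-\delta,\delta);\R)$ and $\rho_2\in C_0^\infty((-2\delta,-\delta);\mathbb C)$. By Lemma \ref{lem_prod}, a stable list of legs remains silent when we append the potentials
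\[
L_1=g_1e^{i\lambda(s+2\zeta)}\chi_0\rho_1(\zeta),\quad
L_2=g_1e^{-2i\lambda\zeta}\chi_0\rho_2(\zeta),\quad
L_3=ge^{-i\lambda s}\chi .
\]
Here $g_1=1$ on the $6\delta$-neighborhood of $\supp g$. Extend $\zeta=z-\tau_\alpha$ to the disjoint cylinders $P_\alpha\times\R$. Modulo $\cO(\lambda^{-\infty})$, the waves sent by fast vertices stay in these cylinders. Up to signs and constants, their phases are $t+z$, $2z$ or $t-z$, so \eqref{eq_count} applies.

Multiply the source of the list by $(2i\lambda)^2$. Every tree has at least two fast vertices. It has exactly two only if $L_1,L_2,L_3$ follow one another directly, in some order. If $L_2$ comes first or last, one phase is $\pm2z$, and Lemma \ref{lem_go}(b) gains a further factor $\lambda^{-1}$. The order $L_3,L_2,L_1$ contributes nothing in the limit, since the wave from $L_3$ travels upwards and $L_2$ lies below it. The remaining order gives the insertion $\mathcal D$ defined by
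\[
(\mathcal Du)^\flat=g(s)\chi\iint\rho_1(\zeta_1)\rho_2(\zeta_2)\,u^\flat(s-2\zeta_1+2\zeta_2,x',\tau_\alpha+\zeta_1)\,d\zeta_1d\zeta_2 .
\]
Thus a stable list of legs remains silent when $\mathcal D$ is appended.

Let $\Sigma$ be any stable list of legs, and append both $v$ and $\mathcal D$. We use the exponential gates of Subsection \ref{sec_exp}. Give $v$ a fixed real frequency $\kappa_*>\kappa_0$, so that $v^\flat=e^{\kappa_*s}v_*(x)$. Give the legs of $\Sigma$ frequencies with real parts greater than $\kappa_*$. Group the trees according to the set $S$ of legs below $\mathcal D$, and let $\kappa_S$ be the sum of their frequencies. The vanishing of the stationary echo reads
\[
\sum_SC_S\int\rho_2(\zeta)e^{2\kappa_S\zeta}\,d\zeta=0,
\]
where the numbers $C_S$ do not depend on $\rho_2$. We have $\kappa_S\ne\kappa_*$ for $S\ne\{v\}$. As $\rho_2$ is arbitrary, $C_{\{v\}}=0$.

On the other hand, $C_{\{v\}}$ is the stationary echo of the list obtained from $\Sigma$ by appending one leg with profile $a^{-1}\chi W$, where
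\[
W(x')=\int\rho_1(\zeta)e^{-2\kappa_*\zeta}v_*(x',\tau_\alpha+\zeta)\,d\zeta,\qquad x'\in P_\alpha.
\]
This echo vanishes on an open set of frequencies, and hence identically. By \eqref{eq_crit}, and since $a$ is basic, $\chi W\in\cF$ for all $\chi$ as above. Since $D(\chi W)=(D\chi)W$, it follows that $\chi W\in\cA$, so $W$ is basic. As $\rho_1$ is arbitrary, $v_*$ is basic on $N'$. This holds for all $\kappa_*>\kappa_0$, and the uniqueness of Laplace transforms finishes the proof.
\end{proof}

\begin{lem}\label{lem_partner}
For every $\alpha$ there is an index $\alpha'$ belonging to the other copy with $\tau_{\alpha'}=\tau_\alpha$.
\end{lem}

\begin{proof}
For every basic $X\in C_0^\infty(N')$ we have $\int^\pm aXe^{-2\kappa z}U\,dx=0$. By Lemma \ref{lem_basic}, $U$ is basic on $N'$, and it is nonzero for large $\kappa$. Let $X$ concentrate on the fibre of $x_0$. The coarea formula gives $\sum_\alpha\pm c_\alpha e^{-2\kappa\tau_\alpha}=0$ for all large $\kappa$. Here $c_\alpha>0$ is independent of $\kappa$, and the sign is that of the copy. The claim follows.
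\end{proof}

\subsection{The case $k=3$}
Fix one tube $N_1$ and a ball $V\subset N_1\cap N'$. Since $a$ and $\Gamma(\varphi_i,\varphi_j)$ are basic, the maps $T_\alpha=(\varphi|_{N_\alpha})^{-1}\circ\varphi|_{N_1}$ preserve the Euclidean metric. They extend to isometries of $\R^3$, with $z\circ T_\alpha=z+\tau_\alpha-\tau_1$.

For $\alpha$ in the $j$th copy, let $q_\alpha=q^{(j)}\circ T_\alpha$, let $G_\alpha(t,x,y)$ be the retarded fundamental solution of $\Box+q_\alpha$, and set
\[
\cG_\alpha=\{T_\alpha^{-1}T_{\alpha'}:\alpha'\text{ in the $j$th copy}\}.
\]
Lemma \ref{lem_basic}, applied to legs with basic profiles, says that the distribution
\begin{equation}\label{eq_sum}
\sum_{\gamma\in\cG_\alpha}G_\alpha\big(\sigma+z(x)-z(\gamma y),x,\gamma y\big),\qquad\sigma\in\R,\quad x,y\in V,
\end{equation}
does not depend on $\alpha$.

By \eqref{eq_kernel}, the singular part of \eqref{eq_sum} is a positive measure whose support is the union of the graphs $\sigma=|x-\gamma y|-z(x)+z(\gamma y)$, $\gamma\in\cG_\alpha$. Any open piece of such a graph determines $\gamma$, as one sees by differentiating in $x$. Hence $\cG_\alpha=\cG$ is independent of $\alpha$.

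If $\gamma=T_\alpha^{-1}T_{\alpha'}\in\cG_\alpha$, then $\cG_{\alpha'}=\gamma^{-1}\cG_\alpha$. So $\cG$ is a finite group, and the homomorphism $\gamma\mapsto z\circ\gamma-z\in\R$ is trivial. Together with Lemma \ref{lem_partner}, this shows that both copies occur and that all $T_\alpha$ preserve $z$. Consequently
\begin{equation}\label{eq_K}
K_\alpha(t,x,y)=\sum_{\gamma\in\cG}G_\alpha(t,x,\gamma y)\ \text{ is independent of $\alpha$ on }\R\times V\times V.
\end{equation}
Note that $q_\alpha\circ\gamma$ is again one of the functions $q_{\alpha'}$.

Suppose that \eqref{eq_K} holds for a ball $V$ of radius $r$. Let $V'$ be a concentric ball of radius $r'>r$ whose images under $\cG$ are disjoint. The terms with $\gamma\ne1$ vanish on $V\times V$ for $t<2(r'-r)$. By Lemma \ref{lem_bc}, all the $q_\alpha$ agree on $V'$.

On $V'\times V'$, the Laplace transform in $t$ of $K_\alpha-K_{\alpha'}$ is then annihilated by $-\Delta+q_\alpha+\kappa^2$, both in $x$ and in $y$. Elliptic unique continuation, first in $x$ and then in $y$, gives \eqref{eq_K} for $V'$.

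Using chains of balls, we conclude that all the $q_\alpha$ agree on a connected component $C$ of the set where $\cG$ acts freely. Hence they agree on $\cG C$. This set is dense: lines and points do not disconnect open subsets of $\R^3$, and the reflections in $\cG$ generate a group acting transitively on the chambers cut out by their mirrors. So all the $q_\alpha$ are equal, and (i) holds.

\subsection{The case $k=2$}
Here $\varphi\in\cA_0^2$. Choose $0\le Y\in\cY$ supported in $\Omega_\varphi$ with $Y(x_0)=1$. Let $\rho_\varepsilon\ge0$ be an approximate identity on $\R^2$, and put
\[
X_\varepsilon=Y(\operatorname{sign}a)\,\rho_\varepsilon(\varphi-\varphi(x_0))\in\cY.
\]
These profiles are the same on both copies. The measures $aX_\varepsilon\,dx$ converge to a measure $\mu$ on $\R^3$ that has a positive smooth density on a finite union $\Lambda$ of closed curves.

For $x\notin\Lambda$, let $\nu_x$ be the image of the measure $d\mu(y)/(4\pi|x-y|)$ under the map $y\mapsto|x-y|-z(x)+z(y)$. The right endpoint of its support is
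\[
\Theta(x)=\max_{y\in\Lambda}\big(|x-y|-z(x)+z(y)\big).
\]
The maximum is attained at a critical point on a closed curve. So there is $c>0$ such that $\nu_x([\Theta(x)-r,\Theta(x)])\ge c\sqrt r$ for small $r$.

Let $x,\tilde x\in N'$ satisfy $\varphi(x)=\varphi(\tilde x)\ne\varphi(x_0)$. Apply Lemma \ref{lem_basic} to the legs with profile $X_\varepsilon$, use \eqref{eq_kernel}, and let $\varepsilon\to0$. We find that $\nu_x-\nu_{\tilde x}$ has a bounded density. In view of the lower bound above, $\Theta(x)=\Theta(\tilde x)$.

On a horizontal plane, $\Theta$ is convex, tends to infinity, and is not constant on any open set. Each of its level sets there that contains a simple closed curve is therefore equal to that curve.

Take $\alpha,\alpha'$ as in Lemma \ref{lem_partner}. Consider level components in $N_\alpha\cap N'$ and $N_{\alpha'}\cap N'$ with the same value $\varphi\neq\varphi(x_0)$. They lie in the same horizontal plane, and $\Theta$ takes the same constant value on both. So they coincide as subsets of $\R^3$. These curves fill an open set, and Lemma \ref{lem_basic}, applied to plane legs, gives (ii). \qed

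\section{Proof of Theorem \ref{thm_main}}\label{sec_thm}

By Proposition \ref{prop_a}, the Fourier transform of $a^{(1)}-a^{(2)}$ vanishes on a set of positive measure. It is real analytic, so $a^{(1)}=a^{(2)}$. Proposition \ref{prop_q} now applies to every $\omega\in E$.

Let $f=q^{(1)}-q^{(2)}$. Alternative (i) implies that the Fourier transform of $f$ vanishes on $\R\omega$. If the closed set of directions with this property has positive measure, then $f=0$.

Otherwise (ii) holds for almost every $\omega\in E$. By considering rational balls, we find a single ball $V$ for which it holds on a set of directions of positive measure. For these $\omega$, and for $\kappa>\kappa_0$, the functions
\[
e^{-\kappa x\cdot\omega}-R^{(j)}(\kappa)\big(q^{(j)}e^{-\kappa x\cdot\omega}\big),\qquad j=1,2,
\]
agree on $V$. They are real analytic in $\omega$, so (ii) holds on $V$ for all $\omega\in S^2$. Taking $h=e^{i\lambda s}g$ and using Lemma \ref{lem_go}(a), we get
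\[
\int_0^\infty f(x-r\omega)\,dr=0,\qquad x\in V,\quad\omega\in S^2 .
\]

It remains to recall the classical uniqueness argument for the divergent beam transform. Differentiating along $\omega$ gives $f=0$ on $V$. Integrating in $\omega$ gives $\int f(y)|x-y|^{-2}dy=0$ for $x\in V$. Place the origin in $V$. Since $\Delta|y|^{-2l}=2l(2l-1)|y|^{-2l-2}$, the function $f$ is orthogonal to all derivatives of $|y|^{-2l}$, $l\ge1$. By induction on $|\alpha|$, it is orthogonal to $y^\alpha|y|^{-2l}$ whenever $l>|\alpha|$. Thus $|y|^{-2}f$ is orthogonal to all polynomials in $y/|y|^2$, and $f=0$. \qed

\appendix

\section{Two facts about the linear wave equation}\label{app}

For $q\in C_0^\infty(\R^3;\R)$, the retarded fundamental solution of $\Box+q$ vanishes for $t<|x-y|$ and has the form
\begin{equation}\label{eq_kernel}
G(t,x,y)=\frac{\delta(t-|x-y|)}{4\pi|x-y|}+G'(t,x,y),
\end{equation}
where $G'$ is bounded for bounded $t$. To see this, let $G_0$ be the free retarded operator. For $t>|x-y|$, the kernel of $G_0qG_0$ is $1/(8\pi)$ times an average of $q$ over the ellipsoid $\{w:|x-w|+|w-y|=t\}$. The rest of the Neumann series converges uniformly by Kirchhoff's formula.

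The next lemma is a standard consequence of the Boundary Control method \cite{Be}, \cite{KKL}. We include the short proof.

\begin{lem}\label{lem_bc}
Let $q_1,q_2\in C_0^\infty(\R^3;\R)$, and let $V\subset V'$ be concentric balls of radii $r$ and $r+t_1$. If the fundamental solutions agree on $\{t<2t_1\}\times V\times V$, then $q_1=q_2$ on $V'$.
\end{lem}

\begin{proof}
For $f\in C_0^\infty((0,t_1)\times V)$, let $u_j^f$ be the retarded solution of $(\Box+q_j)u=f$. The function $W(t,t')=(u_j^f(t),u_j^{f'}(t'))_{L^2}$ satisfies
\[
(\p_t^2-\p_{t'}^2)W=(f(t),u_j^{f'}(t'))_{L^2}-(u_j^f(t),f'(t'))_{L^2},
\]
and it vanishes when $t\le0$ or $t'\le0$. By d'Alembert's formula, $W(t_1,t_1)$ is independent of $j$.

We use the following approximate controllability result, which is a consequence of Tataru's unique continuation theorem \cite{Ta}; see \cite{KKL}. If $V''\subset V$ is a ball and $0<\tau\le t_1$, then the states $u_j^f(t_1)$ with $f\in C_0^\infty((t_1-\tau,t_1)\times V'')$ are dense in $L^2$ of the $\tau$-neighborhood of $V''$.

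It follows that $u_1^f(t_1)\mapsto u_2^f(t_1)$ extends to a real unitary operator on $L^2(V')$ that commutes with multiplication by the indicator functions of these neighborhoods. Countably many of them separate the points of $V'$. The operator is therefore multiplication by a measurable function $\epsilon$ with values $\pm1$.

On the open set where $u_1^f(t_1)\ne0$, the function $\epsilon$ is locally constant. Since $u_j^{\p_t^2f}(t_1)=(\Delta-q_j)u_j^f(t_1)$, we get $q_1=q_2$ on this set. The union of these sets over all $f$ is dense in $V'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, \emph{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. \textbf{7} (2005), 108--152.

\bibitem{Be} M. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR \textbf{297} (1987), 524--527.

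\bibitem{ELLPT} K. El Maddah, M. Lassas, T. Liimatainen, V. Pohjola and T. Tyni, \emph{Reconstruction for an inverse scattering problem with a Kerr type nonlinearity}, preprint (2026), arXiv:2606.13337.

\bibitem{ER} G. Eskin and J. Ralston, \emph{The inverse backscattering problem in three dimensions}, Comm. Math. Phys. \textbf{124} (1989), 169--215.

\bibitem{FO} A. Feizmohammadi and L. Oksanen, \emph{Recovery of zeroth order coefficients in non-linear wave equations}, J. Inst. Math. Jussieu \textbf{21} (2022), 367--393.

\bibitem{GU} A. Greenleaf and G. Uhlmann, \emph{Recovering singularities of a potential from singularities of scattering data}, Comm. Math. Phys. \textbf{157} (1993), 549--572.

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. \textbf{212} (2018), 781--857.

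\bibitem{LS} T. Liimatainen and M. Salo, \emph{Applications of the Stone--Weierstrass theorem in the Calder\'on problem}, Ann. Fenn. Math. \textbf{49} (2024), 583--600.

\bibitem{MR} R. Mendes and M. Radeschi, \emph{Laplacian algebras, manifold submetries, and the inverse invariant theory problem}, Geom. Funct. Anal. \textbf{30} (2020), 536--573.

\bibitem{RS} Rakesh and M. Salo, \emph{The fixed angle scattering problem and wave equation inverse problems with two measurements}, Inverse Problems \textbf{36} (2020), 035005.

\bibitem{RU} Rakesh and G. Uhlmann, \emph{Uniqueness for the inverse backscattering problem for angularly controlled potentials}, Inverse Problems \textbf{30} (2014), 065005.

\bibitem{SaS} A. S\'a Barreto and P. Stefanov, \emph{Recovery of a cubic non-linearity in the wave equation in the weakly non-linear regime}, Comm. Math. Phys. \textbf{392} (2022), 25--53.

\bibitem{SeS} V. Serov and J. Sandhu, \emph{Inverse backscattering problem for the generalized nonlinear Schr\"odinger operator in two dimensions}, J. Phys. A \textbf{43} (2010), 325206.

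\bibitem{St} P. Stefanov, \emph{Generic uniqueness for two inverse problems in potential scattering}, Comm. Partial Differential Equations \textbf{17} (1992), 55--68.

\bibitem{Ta} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations \textbf{20} (1995), 855--884.

\end{thebibliography}

\end{document}
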